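# Gap Lengths Classification of the Fusible Numbers by Non-Unique Ordinal Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be the set of fusible numbers, the least set of reals that contains $0$ and contains $(x+y+1)/2$ whenever it contains $x,y$ with $|x-y|<1$. Let $g(n)$ be the largest gap of $\mathcal F$ in $[n,\infty)$. Erickson, Nivasch and Xu proved that $\mathcal F$ has order type $\varepsilon_0$ and that $1/g(n)\ge F_{\varepsilon_0}(n-c)$ for some constant $c$. We prove a matching upper bound and determine the shift: for all sufficiently large $n$,
$$F_{\varepsilon_0}(n-2)\le 1/g(n)\le F_{\varepsilon_0}(n-1).$$
The proof adapts Wilken and Weiermann's treatment of Gödel's T, in which a multivalued assignment of ordinal vectors is collapsed into the natural numbers. We also show that $\mathcal F\cap[0,n)$ has order type exactly $\omega_n$, and we obtain an optimal classification of the gaps in bounded intervals by the fragments of Peano arithmetic.

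## Introduction

A well-foundedness theorem becomes quantitative once the ordinals witnessing it come with bounds on the size of their notations. This principle underlies the derivation lengths classifications of rewrite systems [W98, WW12] and the length function theorems for well-quasi-orders [SS11]. Here we apply it to a set of real numbers.

The fusible numbers were introduced by Erickson, starting from a riddle about measuring time with fuses. They are well-ordered, so each of them is followed by a gap. The gaps after $0,1,2$ have lengths $2^{-1},2^{-3},2^{-10}$. Erickson, Nivasch and Xu [ENX22] proved that the order type is $\varepsilon_0$ and that $1/g(n)\ge F_{\varepsilon_0}(n-c)$. They concluded that Peano arithmetic does not prove that above every natural number there is a least fusible number.

This estimate is one-sided. It is obtained from a subset, the *tame* fusible numbers, which obeys a simple recursion. Xu [X12] showed that this recursion misses fusible numbers and conjectured a corrected one. The order type alone does not bound the gaps, since even a set of type $\omega$ can have gaps that shrink arbitrarily fast. Generalized fusible numbers and their order types are studied in [BNP24]. We know of no earlier upper bound on $1/g(n)$ that matches the lower bound of [ENX22]. We prove such a bound for the full set $\mathcal F$, and we improve the lower bound so that the two are consecutive values of $F_{\varepsilon_0}$. Xu's conjecture is neither assumed nor decided.

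The method is taken from Wilken and Weiermann [WW12], who build on Howard [H70] and Weiermann [W98]. They assign vectors of ordinals to terms, and they let the assignment depend on the reduction history. They then pass to natural numbers by expressions $\psi(\omega\cdot\alpha+k)$, where $\psi$ is a collapsing function controlled by norms. The collapse bounds both the length of a descent and the numbers met along it. We assign vectors to certain affine images of products of initial segments of $\mathcal F$, and the second property of the collapse becomes a bound on the binary length of a gap.

### Preliminary Remarks

Section 1 collects the facts about $\mathcal F$ and explains the assignment informally. From [ENX22] we use only that $\mathcal F$ is well-ordered. Section 2 provides the ordinal tools, and Section 3 contains the assignment and the Main Theorem. Section 4 derives the classification and shows that it is optimal. Technical proofs are given in the appendix.

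Several further ideas are borrowed. The relation between depth and gaps in Subsections 1.1 and 1.2 is essentially in [X12], and so is the choice of the number $x$ in the proof of Lemma 4.2. Analysing $\mathcal F$ between consecutive points of $\mathcal F+1$ goes back to [X12, ENX22]. Replacing a set by finitely many sets of smaller rank is familiar from [JP77, SS11]. The padding in Lemma 4.3 is a form of Friedman's slowing down of descending sequences, cf. [S85].

## 1. Fusible Numbers

### 1.1. Derivations, Depth, Precision

Write $x\sim y:=(x+y+1)/2$. The number $0$ has a *derivation of depth* $0$. If $x,y$ have derivations of depths $d_1,d_2$ and $|x-y|<1$, then $x\sim y$ has a derivation of depth $1+\max\{d_1,d_2\}$. The set $\mathcal F$ consists of the numbers that have a derivation. It is well-ordered by $<$, see [ENX22]. We write $\operatorname{ord}(u)$ for the order type of $\mathcal F\cap[0,u)$.

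If $z=x\sim y$ with $x\le y<x+1$, then
$$y<z<x+1\quad\text{and}\quad x\le z-\tfrac12. \tag{1.1}$$
Since $x\sim x=x+\frac12$, the set $\mathcal F$ is closed under adding $\frac12$. For $x\in\mathcal F$ the map $y\mapsto x\sim y$ sends $\mathcal F\cap(x-1,x+1)$ into itself and halves the distance to $x+1$. Hence $x+1$ is a limit point of $\mathcal F$. All limit points are limits from below.

The *precision* $\operatorname{pr}(r)$ of a dyadic rational $r$ is the least $k\ge0$ with $2^kr\in\mathbb Z$.

**Lemma 1.1.** *Suppose $z$ has a derivation of depth $d$.*

1. *$\operatorname{pr}(z)\le d$.*
2. *$z+2^{-d-1}$ has a derivation of depth $d+1$.*
3. *If $d\ge1$, then $z-2^{-d}$ has a derivation of depth at least $d-1$.*

*Moreover, $\mathcal F$ is closed in $\mathbb R$.*

*Proof.* See the appendix. ∎

### 1.2. Gaps

For real $r\ge0$ we can now define
$$p(r):=\max(\mathcal F\cap[0,r]),\qquad s(r):=\min(\mathcal F\cap(r,\infty)),\qquad 2^{-\delta(r)}:=s(r)-p(r).$$
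For $n\in\mathbb N$ put $\Delta(n):=\min_{r\ge n}\delta(r)$, so that $g(n)=2^{-\Delta(n)}$.

**Proposition 1.2.**

1. *$\delta(r)$ is a positive integer, and every derivation of $s(r)$ has depth $\delta(r)$. We have $\operatorname{pr}(p(r))<\delta(r)$ and $\operatorname{pr}(s(r))\le\delta(r)$.*
2. *Let $a\in\mathcal F$ and $m:=2^{-\delta(a)}$. The fusible numbers in $(a,a+2m)$ are exactly the numbers $a+2m-2^{1-\nu}m$ with $\nu\ge1$.*
3. *If $r$ is dyadic and not fusible, then $\delta(r)<\operatorname{pr}(r)$. Hence $\operatorname{pr}(p(r))\le\operatorname{pr}(r)$ for every dyadic $r\ge0$.*

*Proof.* See the appendix. ∎

In particular $\mathcal F\cap[0,1)=\{1-2^{-\nu}\mid\nu\ge0\}$.

### 1.3. Decomposition of Initial Segments

For $b\in\mathcal F$ let
$$Y(b):=\mathcal F\cap[0,b+1).$$
The next lemma describes the elements of $Y(b)$ that keep a given distance from $b+1$.

**Lemma 1.3.** *Let $b,y\in\mathcal F$ and $K\ge\max\{1,\operatorname{pr}(b)\}$, and suppose $y\le b+1-2^{-K}$.*

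1. *If $b=0$, then $y=1-2^{-\nu}$ for some $0\le\nu\le K$.*
2. *If $b>0$, put $a:=p(b-2^{-K})$. Then $a<b$ and $\operatorname{pr}(a)\le K$. Either $y\in Y(a)$, or*
$$y=c+2^{-\nu}(x+y'),$$
*where $y'\in Y(a)$, $x\in\mathcal F$, $x<b+\frac12$, $1\le\nu\le K$, $c\in[0,b+1)$ and $\operatorname{pr}(c)\le2K$.*

*Proof.* Part 1 is clear. In part 2, the bound on $\operatorname{pr}(a)$ follows from Proposition 1.2(3). Assume $y\ge a+1$ and put $y_0:=y$. As long as $y_l\ge a+1$, write $y_l=x_l\sim y_{l+1}$ with fusible $x_l\le y_{l+1}<x_l+1$. The $y_l$ decrease, so there is a first $\nu\ge1$ with $y_\nu<a+1$. Then
$$y=c+2^{-\nu}(x_{\nu-1}+y_\nu),\qquad c:=2^{-\nu}+\sum_{l<\nu-1}2^{-l-1}(x_l+1).$$
We have $0<c\le y$, and $x_{\nu-1}<b+\frac12$ by (1.1). If $\nu=1$, we are done.

Let $\nu\ge2$. Then $y>y_1\ge a+1$, so $a<b-2^{-K}$. Thus $b-2^{-K}$ is not fusible, and $\delta(a)<K$. The number $s(a)$ is a multiple of $2^{-K}$ in $(b-2^{-K},b]$, so $s(a)=b$. Put $m:=b-a\le\frac12$.

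For $l<\nu$ we have $x_l>y_l-1\ge a$, hence $x_l\ge b$. Since $y_{l+1}=2y_l-x_l-1$, it follows that
$$b+1-y_{l+1}\ge2(b+1-y_l).$$
Therefore $2^{\nu-1-K}\le b+1-y_{\nu-1}\le m\le\frac12$, which gives $\nu\le K$.

For $l<\nu-1$ we also have $y_{l+1}\ge a+1$, and so
$$a<x_l=2y_l-y_{l+1}-1\le a+2m-2^{1-K}.$$
Proposition 1.2(2) yields $\operatorname{pr}(x_l)\le K$. Hence $\operatorname{pr}(c)\le2K$. ∎

### 1.4. Overview of the Assignment

Iterating Lemma 1.3 produces sets of the form $c+\sum_iq_iY(b_i)$, which we call pieces. One application replaces a bound $b$ by a smaller bound $a$. It also creates at most one new summand, whose bound lies about half a unit lower.

The bounds in a piece arising from $Y(B)$ never exceed $B$. Suppose that ordinals have already been assigned to the fusible numbers up to $B$. Then a piece receives a vector of ordinals, with one component for each half unit. The ordinal attached to a bound $b$ need not be $\operatorname{ord}(b)$. It is whichever ordinal the earlier refinements have produced, and this freedom lets us control norms.

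The vectors are used twice. Following all pieces of a cover of $Y(B)$ assigns ordinals up to $B+1$, at the cost of one exponentiation. Following only a piece that contains $s(r)$ bounds the gap at $r$, and this costs no exponentiation. Consequently the gaps are governed by ordinals one exponential below the order type.

## 2. Ordinals, Norms and Collapsing

### 2.1. Ordinals and Norms

All ordinals are below $\varepsilon_0$. Set $\omega_0(\alpha):=\alpha$, $\omega_{m+1}(\alpha):=\omega^{\omega_m(\alpha)}$ and $\omega_m:=\omega_m(1)$. The symbols $\oplus,\otimes$ denote the natural sum and product, and $\alpha^{\otimes h}$ is the $h$-fold natural product. The symbols $+$ and $\cdot$ denote the ordinary operations.

The *norm* is given by $\operatorname{no}(0):=0$ and
$$\operatorname{no}(\omega^{\alpha_1}+\dots+\omega^{\alpha_q}):=q+\sum_i\operatorname{no}(\alpha_i)\qquad(\alpha_1\ge\dots\ge\alpha_q).$$
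Only finitely many ordinals have a given norm. By [WW12, Section 2.1],
$$\operatorname{no}(\alpha\oplus\beta)=\operatorname{no}(\alpha)+\operatorname{no}(\beta),\qquad\operatorname{no}(\alpha\otimes\beta)\le\operatorname{no}(\alpha)\operatorname{no}(\beta).$$
Directly from the definition, $\operatorname{no}(\omega^c\cdot\alpha)\le(c+1)\operatorname{no}(\alpha)$ for finite $c$.

### 2.2. Hierarchies

For Cantor normal forms and limits $\lambda$ we use
$$(\alpha+1)[x]:=\alpha,\qquad(\gamma+\omega^{\beta+1})[x]:=\gamma+\omega^\beta\cdot x,\qquad(\gamma+\omega^\lambda)[x]:=\gamma+\omega^{\lambda[x]}.$$
Induction gives $\operatorname{no}(\alpha[x])\le x\operatorname{no}(\alpha)$ for $x\ge1$. Writing $f^{(j)}$ for the $j$-th iterate of $f$, define
$$H_0(x):=x,\qquad H_{\alpha+1}(x):=H_\alpha(x+1),\qquad H_\lambda(x):=H_{\lambda[x]}(x),$$
$$F_0(x):=x+1,\qquad F_{\alpha+1}(x):=F_\alpha^{(x)}(x),\qquad F_\lambda(x):=F_{\lambda[x]}(x),$$
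and $F_{\varepsilon_0}(x):=F_{\omega_x}(x)$. The shifts in our final estimate refer to this normalization. The following facts are standard, see [KS81, BCW94, FW98]. Arguments are positive integers.

**Proposition 2.1.**

1. *$H_\alpha$ is strictly increasing, $H_{\omega^\alpha}=F_\alpha$, and $H_{\omega^c\cdot(\alpha+1)}=H_{\omega^c\cdot\alpha}\circ F_c$ for finite $c$.*
2. *If $\beta\le\alpha$ and $\operatorname{no}(\beta)\le x$, then $H_\beta(x)\le H_\alpha(x)$.*
3. *Every unary primitive recursive function is majorized on $x\ge2$ by some $F_c$ with $c$ finite.*
4. *For $m\ge1$, the provably recursive functions of $\mathrm I\Sigma_m$ are those primitive recursive in some $H_\alpha$ with $\alpha<\omega_{m+1}$. Each unary one is eventually dominated by $H_{\omega_{m+1}}$.*

**Lemma 2.2.** *If $C<x<\omega$ and $x\ge2$, then $F_{\omega_m(C)+1}(x)\le F_{\omega_{m+1}}(x)$ for every $m$.*

*Proof.* See the appendix. ∎

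### 2.3. The Collapsing Function

Put $E(x):=2^{2^x}$. We will use that
$$(x+2)^{2x+4}\le E(x)\qquad\text{for }x\ge6. \tag{2.1}$$
For $f:\mathbb N\to\mathbb N$ let $f^+(x):=E(f(2x+1))$. Define
$$f_0(x):=3x,\qquad f_{j+1}:=f_j^+,\qquad\Phi(x):=f_{x+1}(x).$$
Since $f_j(x)=E^{(j)}\big(3(2^j(x+1)-1)\big)$, the function $\Phi$ is increasing and primitive recursive. With this choice of $\Phi$ we take Weiermann's function, as in [WW12]:
$$\psi(\alpha):=\max\big(\{0\}\cup\{\psi(\beta)+1\mid\beta<\alpha,\ \operatorname{no}(\beta)\le\Phi(\operatorname{no}(\alpha))\}\big).$$
The definition immediately gives:

- $\psi(k)=k$ for finite $k$;
- $\psi(\beta)<\psi(\alpha)$ if $\beta<\alpha$ and $\operatorname{no}(\beta)\le\Phi(\operatorname{no}(\alpha))$;
- $\psi(\alpha)>\Phi(\operatorname{no}(\alpha))$ if $\alpha\ge\omega$.

**Lemma 2.3.** *There is a finite $c_0$ such that $\psi(\alpha)<H_{\omega^{c_0}\cdot(\alpha+1)}(x)$ whenever $x\ge\max\{2,\operatorname{no}(\alpha)\}$.*

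*Proof.* See the appendix. ∎

## 3. Assignment of Ordinal Vectors to Pieces

### 3.1. Assignments

**Definition 3.1.** Let $f$ be increasing with $f(x)\ge3x$. We define $u\lhd^f_k\xi$, read "$\xi$ is assigned to $u$ at stage $k$", by recursion on $\xi$. It holds if and only if

- $\operatorname{no}(\xi)\le k$, and
- for all $l\ge k$ and all fusible $z<u$ with $\operatorname{pr}(z)\le l$, there is $\xi'<\xi$ such that $z\lhd^f_{f(l)}\xi'$.

The relation persists when $k$ is increased or $u$ is decreased. By induction on $\xi$, it implies $\operatorname{ord}(u)\le\xi$.

A *base* is a tuple $(B,\eta,f,k_0)$ such that
$$0<B\in\mathcal F,\qquad k_0\ge\max\{6,\lceil2B\rceil+2,\operatorname{pr}(B)\},\qquad B\lhd^f_{k_0}\eta.$$
Until the end of the proof of the Main Theorem we fix a base, and we put
$$\bar h:=\lceil2B\rceil,\qquad\Lambda:=\eta+2.$$

### 3.2. Pieces and Their Vectors

**Definition 3.2.** Let $k\ge k_0$. A *slot* of stage $k$ is a tuple $(q,b,h,\xi)$ such that

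- $q\in\{1,2^{-1},\dots,2^{-k}\}$;
- $b\in\mathcal F$ and $\operatorname{pr}(b)\le k$;
- $h$ is an integer with $2b\le h\le\bar h$;
- $b\lhd^f_k\xi$.

A *piece* $P$ of stage $k$ consists of a dyadic constant $c$ with $\operatorname{pr}(c)\le k$ and at most $k$ slots $(q_i,b_i,h_i,\xi_i)$ of stage $k$ with $\sum_iq_i\le1$. Its *set* and its *top* are
$$[P]:=\Big\{c+\sum_iq_iy_i\;\Big|\;y_i\in Y(b_i)\Big\},\qquad\operatorname{top}(P):=c+\sum_iq_i(b_i+1).$$
Its *vector* $\langle v_0,\dots,v_{\bar h}\rangle$ and its *weight* $w(P)$ are
$$v_h:=\bigoplus_{i:\,h_i=h}(\xi_i+1),\qquad w(P):=\bigoplus_{h\le\bar h}\Lambda^{\otimes h}\otimes v_h.$$

We do not require $[P]\subseteq\mathcal F$. A piece of stage $k$ is also a piece of every later stage. If $P$ has no slots, then $w(P)=0$ and $[P]=\{c\}$. Otherwise $w(P)>0$, and all elements of $[P]$ lie strictly below $\operatorname{top}(P)$. In both cases
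$$\operatorname{pr}(\operatorname{top}(P))\le2k,\qquad\operatorname{no}(w(P))\le k(k+2)^{\bar h}(k+1)\le(k+2)^{k+2}. \tag{3.1}$$

**Lemma 3.3.** *Let $P$ be a piece of stage $k$, and let $u<\operatorname{top}(P)$ be dyadic with $\operatorname{pr}(u)\le k$. Put $k':=f(2k+1)$. Then*
$$[P]\cap(-\infty,\,u+2^{-2k-1}]$$
*is covered by the sets of at most $(k')^{k'}$ pieces of stage $k'$, each of weight less than $w(P)$.*

*Proof.* Put $K:=2k+1$, so that $k'\ge3K$. By (3.1) we have $\operatorname{top}(P)\ge u+2^{-2k}$. Hence every $z=c+\sum_iq_iy_i$ in the set to be covered satisfies
$$\sum_iq_i(b_i+1-y_i)=\operatorname{top}(P)-z\ge2^{-K}.$$
Since $\sum_iq_i\le1$, there is an $i$ with $y_i\le b_i+1-2^{-K}$. For each slot $(q,b,h,\xi)$ of $P$ we therefore form the following pieces, leaving the other slots unchanged.

**Case 1:** $b=0$. For each $0\le\nu\le K$, delete the slot and add $q(1-2^{-\nu})$ to the constant. The weight decreases.

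**Case 2:** $b>0$. Then $h\ge1$. Let $a:=p(b-2^{-K})$. Since $a<b$ and $\operatorname{pr}(a)\le K$, Definition 3.1 with $l=K$ provides $\xi'<\xi$ such that $a\lhd^f_{k'}\xi'$.

One new piece is obtained by replacing the slot with $(q,a,h,\xi')$. Its weight is smaller.

The others are indexed by $1\le\nu\le K$ and by $c'\in[0,b+1)$ with $\operatorname{pr}(c')\le2K$. We add $qc'$ to the constant and replace the slot with the two slots
$$(2^{-\nu}q,\ a,\ h,\ \xi')\qquad\text{and}\qquad\big(2^{-\nu}q,\ \tfrac{h-1}2,\ h-1,\ \eta\big).$$
The second tuple is a slot because $\frac{h-1}2$ is fusible and less than $B$. The weight decreases, since
$$\big(\Lambda^{\otimes h}\otimes(\xi'+1)\big)\oplus\big(\Lambda^{\otimes(h-1)}\otimes(\eta+1)\big)<\Lambda^{\otimes h}\otimes(\xi'+2)\le\Lambda^{\otimes h}\otimes(\xi+1).$$

The new pieces cover the required set by Lemma 1.3. Here we use that $x<b+\frac12$ implies $x\in Y(\frac{h-1}2)$. In each new piece the sum of the coefficients is at most $1$, there are at most $k+1$ slots, and all precisions are at most $k+2K\le k'$. So these pieces have stage $k'$. As $b+1\le k$, their number is at most
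$$k(1+Kk4^K)\le K^34^K\le(3K)^{3K}\le(k')^{k'}.\qquad∎$$

### 3.3. The Main Theorem

**Theorem 3.4.** *Let $(B,\eta,f,k_0)$ be a base and put $w:=\Lambda^{\otimes\bar h}\otimes(\eta+1)$.*

1. *$(B+1,\ \omega^w,\ f^+,\ E(k_0))$ is a base.*
2. *Suppose $f^+(k)\le\Phi(k)$ for all $k\ge k_0$. Then*
$$\delta(r)\le\psi(\omega\cdot w+k)$$
*for every dyadic $r\in[0,B+1)$ and every $k\ge\max\{k_0,\operatorname{pr}(r)\}$.*

*Proof.* Let $P_0$ be the piece with constant $0$ and the single slot $(1,B,\bar h,\eta)$. It has stage $k_0$, weight $w$ and set $Y(B)$.

**Ad 1.** Let $\mathcal P$ be a finite family of pieces of stage $k$, and put
$$o(\mathcal P):=\bigoplus_{P\in\mathcal P}\omega^{w(P)}.$$
Call $\mathcal P$ a *cover of $u$ at stage $k$* if its sets cover $\mathcal F\cap[0,u)$ and $\operatorname{no}(o(\mathcal P))\le k$. We show by induction on $o(\mathcal P)$ that in this case $u\lhd^{f^+}_ko(\mathcal P)$.

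Let $l\ge k$, and let $z<u$ be fusible with $\operatorname{pr}(z)\le l$. Choose $P\in\mathcal P$ with $z\in[P]$. If $P$ has no slots, delete it. Otherwise $z<\operatorname{top}(P)$, and we replace $P$ by the pieces that Lemma 3.3 provides at stage $l$ for the threshold $z$.

The resulting family $\mathcal P'$ covers $\mathcal F\cap[0,z)$, and $o(\mathcal P')<o(\mathcal P)$. With $l':=f(2l+1)$, the estimates (3.1) and (2.1) give
$$\operatorname{no}(o(\mathcal P'))\le l+(l')^{l'}\big(1+(l'+2)^{l'+2}\big)\le E(l')=f^+(l).$$
So $\mathcal P'$ is a cover of $z$ at stage $f^+(l)$, and the induction hypothesis applies to it.

By (3.1) and (2.1), $\{P_0\}$ is a cover of $B+1$ at stage $E(k_0)$. The remaining conditions on a base are immediate.

**Ad 2.** We prove the following by induction on $w(P)$.

**Claim.** *If $P$ is a piece of stage $k$, $\operatorname{pr}(u)\le k$ and $u<z\in[P]$, then $z-u\ge2^{-\psi(\omega\cdot w(P)+k)}$.*

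If $w(P)=0$, then $z$ is the constant of $P$, so $z-u\ge2^{-k}=2^{-\psi(k)}$.

Let $w(P)>0$. Then $\psi(\omega\cdot w(P)+k)>\Phi(k)\ge2k+1$, so we may assume $z\le u+2^{-2k-1}$. Since $u<z<\operatorname{top}(P)$, Lemma 3.3 yields a piece $P'$ of stage $k'=f(2k+1)$ with $z\in[P']$ and $w(P')<w(P)$. We have
$$\operatorname{no}(\omega\cdot w(P')+k')\le2(k'+2)^{k'+2}+k'\le f^+(k)\le\Phi\big(\operatorname{no}(\omega\cdot w(P)+k)\big).$$
Hence $\psi(\omega\cdot w(P')+k')<\psi(\omega\cdot w(P)+k)$. The induction hypothesis for $P'$ proves the claim.

Now apply the claim to $P_0$ at stage $k$, with $u=p(r)$ and $z=s(r)$. Here $\operatorname{pr}(u)\le k$ by Proposition 1.2(3), and $z\in Y(B)$ because $B+1$ is a limit point. ∎

**Corollary 3.5.** *For every $i\ge1$ there are a finite $C$ and ordinals $w_j<\omega_j(C)$, $j\ge0$, with the following properties, where $k_j:=E^{(j)}(i+6)$.*

1. *$\operatorname{no}(w_j)\le k_{j+1}$ and $\operatorname{ord}(j+2-2^{-i})\le\omega^{w_j}$.*
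2. *$\delta(r)\le\psi(\omega\cdot w_j+k)$ for every dyadic $r\in[0,j+2-2^{-i})$ and every $k\ge\max\{k_j,\operatorname{pr}(r)\}$.*

*Proof.* Induction on $\nu$ shows $1-2^{-\nu}\lhd^{f_0}_k\nu$ for all $k\ge\nu$. So $(1-2^{-i},i,f_0,i+6)$ is a base. Theorem 3.4(1) yields bases
$$(j+1-2^{-i},\ \eta_j,\ f_j,\ k_j),\qquad\eta_0=i,\quad\eta_{j+1}=\omega^{w_j},$$
where $w_j$ is the ordinal $w$ of the theorem for the $j$-th base. For $k\ge k_j\ge j$ we have $f_j^+(k)\le f_{k+1}(k)=\Phi(k)$. Thus both parts follow from the theorem.

It remains to bound $w_j$. The ordinal $w_0$ is finite and positive. The ordinal $w_{j+1}$ is a natural product of at most $2j+5$ factors, each with leading exponent $w_j$. Therefore
$$w_{j+1}<\omega^{(w_j\otimes(2j+5))+1}.$$
Put $C:=5w_0+1$. Then $w_0<C$ and $w_1<\omega^C$. For $j\ge1$ the ordinal $\omega_j(C)$ is a limit closed under $\oplus$, so $w_j<\omega_j(C)$ implies $w_{j+1}<\omega_{j+1}(C)$. ∎

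## 4. Gap Lengths Classification

We now show that the bounds of Corollary 3.5 are optimal. For $a\in\mathcal F$ and $k\ge1$ define
$$\mu(a,k):=\min\{\delta(r)\mid a+1-2^{-k}\le r<a+1\}.$$
This is nondecreasing in $k$, and $\mu(0,k)=k+1$. The next three lemmas are proved in Appendix A.3.

**Lemma 4.1.** *For every $j\ge1$ there is a strictly increasing map $e_j:\omega_j\to\mathcal F\cap[j-1,j)$ with $\operatorname{pr}(e_j(\alpha))\le2^{j-1}\operatorname{no}(\alpha)$. For $j\ge2$ all its values are limit points of $\mathcal F$.*

**Lemma 4.2.**

1. *Let $b<a$ be fusible numbers of precision at most $k$, where $k\ge1$. Then $\mu(a,k)>\mu(b,k)$. If $a$ is a limit point, then $\mu(a,k)>\mu(b,k+1)$.*
2. *For integers $j\ge1$ we have $\Delta(j+1)>\mu(j,\Delta(j))\ge2^{\Delta(j-1)}$.*

**Lemma 4.3.** *Let $j\ge2$, $x\ge1$ and $y\ge\max\{2^{j+8},4(j+1)x\}$ be integers. Then $\mu(j,2^jy)\ge H_{\omega_j}(x)$.*

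**Corollary 4.4.** *The fusible numbers admit the following classification.*

1. *For every $n\ge1$, the set $\mathcal F\cap[0,n)$ has order type $\omega_n$.*
2. *Let $n\ge3$. For every $\epsilon>0$, the restriction of $s$ to the dyadic rationals in $[0,n-\epsilon]$ is provably recursive in $\mathrm I\Sigma_{n-2}$. The function $k\mapsto\delta(n-2^{-k})$ eventually dominates every provably recursive function of $\mathrm I\Sigma_{n-2}$.*
3. *For all sufficiently large $n$,*
$$F_{\varepsilon_0}(n-2)\ \le\ \log_2\frac1{g(n)}\ <\ \frac1{g(n)}\ \le\ \frac1{s(n)-n}\ \le\ F_{\varepsilon_0}(n-1).$$

*Proof.* **Ad 1.** Lemma 4.1 gives $\operatorname{ord}(n)\ge\omega_n$, and we know $\operatorname{ord}(1)=\omega$. For $n\ge2$, Corollary 3.5(1) gives $\operatorname{ord}(n-2^{-i})<\omega_n$ for every $i$. Hence $\operatorname{ord}(n)\le\omega_n$.

**Ad 2.** Apply Corollary 3.5 with $2^{-i}<\epsilon$ and $j=n-2$. Put
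$$\alpha:=\omega^{c_0+1}\cdot(w_j+1)<\omega_{n-1}.$$
The ordinal $\omega^{c_0}\cdot(\omega\cdot w_j+k+1)$ is less than $\alpha$, and its norm is linear in $k$. By Lemma 2.3 and Proposition 2.1(2), there is a constant $c_1$ such that
$$\delta(r)\le H_\alpha\big(c_1(\operatorname{pr}(r)+1)\big)$$
for all dyadic $r\in[0,n-\epsilon]$. By Proposition 1.2(1), $s(r)$ is the least number above $r$ that has a derivation of depth at most this bound. So $s$ is primitive recursive in $H_\alpha$ on this domain, and Proposition 2.1(4) applies.

Conversely, Lemma 4.3 with $j=n-1$ and $y=4nx$ gives, for large $k$,
$$\delta(n-2^{-k})\ge\mu(n-1,k)\ge H_{\omega_{n-1}}\big(\lfloor k/(2^{n+1}n)\rfloor\big).$$
The provably recursive functions of $\mathrm I\Sigma_{n-2}$ are closed under bounded maximum and linear changes of argument. Proposition 2.1(4) therefore yields the domination.

**Ad 3.** By Lemma 4.2(2) we have $\Delta(j+1)>2^{\Delta(j-1)}$, so $\Delta(j)\ge2^{2j+8}$ for large $j$. Take $j=n-1$, $x=n-2$ and $y=2^{j+8}$ in Lemma 4.3. For large $n$ we obtain
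$$\Delta(n)>\mu(n-1,\Delta(n-1))\ge H_{\omega_{n-1}}(n-2)=F_{\omega_{n-2}}(n-2)=F_{\varepsilon_0}(n-2).$$

For the upper bound, apply Corollary 3.5 with $i=1$ and $j=n-1$. Note that $C$ does not depend on $n$. Put
$$\alpha:=\omega\cdot w_{n-1}+k_{n-1},\qquad\beta:=\omega^{c_0}\cdot(\alpha+1),\qquad\gamma:=\omega_{n-2}(C).$$
Then $\delta(n)\le\psi(\alpha)$. For $n\ge3$ we have $\beta<\omega^\gamma$, because $w_{n-1}<\omega^\gamma$ and $\gamma$ is an infinite power of $\omega$.

The norms of $\alpha$ and $\beta$ are bounded by a primitive recursive function of $n$. By Proposition 2.1(2) and (3), they are at most $y:=F_\gamma(n-1)$ for large $n$. Lemma 2.3 and Proposition 2.1(2) now give
$$\delta(n)<H_\beta(y)\le H_{\omega^\gamma}(y)=F_\gamma^{(2)}(n-1).$$
For $t\ge3$ we have $2^t\le F_2(t)\le F_\gamma(t)$. Using Lemma 2.2 with $m=n-2$, we conclude for large $n$ that
$$\frac1{s(n)-n}=2^{\delta(n)}\le F_\gamma^{(3)}(n-1)\le F_{\gamma+1}(n-1)\le F_{\omega_{n-1}}(n-1)=F_{\varepsilon_0}(n-1).$$
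Finally, $g(n)\ge s(n)-n$ by definition. ∎

For example, the successor function $s$ is primitive recursive on the dyadic rationals in $[0,3-\epsilon]$ for every $\epsilon>0$, but not on those in $[0,3)$.

## Appendix A. Proofs Omitted in Sections 1, 2 and 4

### A.1. Proofs in Section 1

**Proof of Lemma 1.1.** We use induction on $d$. Part 1 is immediate. Part 2 for $d=0$ and part 3 for $d=1$ hold because $0\sim0=\frac12$.

Let $z=x\sim y$, where the derivation of $y$ has depth $d-1$ and that of $x$ has depth at most $d-1$. By part 1,
$$|x-y|\le1-2^{1-d}.$$

**Ad 2.** The number $y+2^{-d}$ has a derivation of depth $d$, and its distance from $x$ is less than $1$. So $z+2^{-d-1}=x\sim(y+2^{-d})$ has a derivation of depth $d+1$.

**Ad 3.** Let $d\ge2$. The number $y^-:=y-2^{1-d}$ has a derivation of depth at least $d-2$. We have $|x-y^-|\le1$ and $z-2^{-d}=x\sim y^-$. If $|x-y^-|<1$, we are done. Otherwise $x=y^-+1$, and
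$$z-2^{-d}=y^-+1=(y^-\sim y^-)\sim(y^-\sim y^-)$$
has a derivation of depth at least $d$.

It remains to prove closedness. The closure of a well-ordered set of reals is well-ordered. Suppose $z$ is the least element of the closure that is not fusible. Then $z=\lim(x_i\sim y_i)$ with fusible $x_i\le y_i<x_i+1$. Passing to a subsequence, we may assume $x_i\to x$ and $y_i\to y$. Since $x\le z-\frac12$, the number $x$ is fusible. If $y=x+1$, then $z=x+1\in\mathcal F$. Otherwise $y<z$, so $y\in\mathcal F$ and $z=x\sim y\in\mathcal F$. Both cases are contradictory. ∎

**Proof of Proposition 1.2.** Let $a:=p(r)$ and $a':=s(r)$. Let $d\ge1$ be the depth of any derivation of $a'$. By Lemma 1.1(3), $a'-2^{-d}$ is fusible and hence at most $a$.

Suppose it is less than $a$. Then $\operatorname{pr}(a)>d$, so any derivation of $a$ has a depth $e>d$, and $a\le a'-2^{-e}$. By Lemma 1.1(2), $a+2^{-e-1}$ is a fusible number strictly between $a$ and $a'$, which is impossible. Hence $a=a'-2^{-d}$ and $d=\delta(r)$.

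By Lemma 1.1(3), $a$ has a derivation of depth at least $d-1$. By Lemma 1.1(2), it has none of depth $d$ or more. So it has one of depth exactly $d-1$, and part 1 follows.

Applied to the gap after $a'$, the same argument shows that $a'$ has a derivation of depth $\delta(a')-1$. By part 1, $\delta(a')=\delta(a)+1$. Thus successive gaps halve, which proves part 2.

For part 3, note that $a$ and $a'$ are consecutive multiples of $2^{-\delta(r)}$. ∎

### A.2. Proofs in Section 2

**Proof of Lemma 2.2.** Write $\alpha\to\beta$ if $\beta$ results from $\alpha$ by zero or more applications of $[x]$. Then $\alpha\to\beta$ implies $F_\alpha(x)\ge F_\beta(x)$.

Every $\alpha$ satisfies $\alpha\to0$. Hence $\omega^{\beta+1}\to\omega^\beta\cdot x\to\omega^\beta$. It follows that $\alpha\to\beta$ implies $\omega^\alpha\to\omega^\beta$, and in particular $\omega^\beta\to1$. Since $x\ge2$, the relation $\alpha\to\beta+1$ implies
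$$\omega^\alpha\to\omega^{\beta+1}\to\omega^\beta\cdot2\to\omega^\beta+1.$$
Apply this $m$ times, starting from $x\to C+1$. We obtain $\omega_{m+1}[x]=\omega_m(x)\to\omega_m(C)+1$. ∎

**Proof of Lemma 2.3.** For $c\ge1$ and $x\ge2$ we have $F_{c+1}(x)\ge2F_c(x)$. By Proposition 2.1(3) we can therefore choose $c=c_0\ge1$ such that
$$F_c(x)>(c+1)(\Phi(x)+1)\qquad\text{for all }x\ge2.$$
We argue by induction on $\alpha$. The case $\alpha=0$ is trivial. Otherwise $\psi(\alpha)=\psi(\beta)+1$ for some $\beta<\alpha$ with $\operatorname{no}(\beta)\le\Phi(x)$. Put $y:=F_c(x)$. Then $\operatorname{no}(\omega^c\cdot(\beta+1))<y$. Proposition 2.1 and the induction hypothesis give
$$H_{\omega^c\cdot(\alpha+1)}(x)=H_{\omega^c\cdot\alpha}(y)\ge H_{\omega^c\cdot(\beta+1)}(y)>H_{\omega^c\cdot(\beta+1)}(y-1)\ge\psi(\beta)+1.\qquad∎$$

### A.3. Preparations for the Proof of Corollary 4.4

**Proof of Lemma 4.1.** Put $e_1(\nu):=1-2^{-\nu}$. Given $e_j$, define $e:=e_{j+1}$ by recursion, starting with $e(0):=j$. If $\gamma=\omega^\alpha+\beta$, where $\omega^\alpha$ is the first term of the Cantor normal form and $\beta$ is the rest, put
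$$t:=e_j(\alpha+1)+1,\qquad N:=2^{j-1}(\operatorname{no}(\alpha)+1),\qquad e(\gamma):=t-2^{-N}(t-e(\beta)).$$
We show by induction on $\gamma$ that
$$e_j(\alpha)+1<e(\gamma)<e_j(\alpha+1)+1. \tag{A.1}$$
Either $\beta=0$, or its leading exponent is at most $\alpha$. In both cases $j\le e(\beta)<t<j+1$. Moreover $e_j(\alpha+1)-e_j(\alpha)\ge2^{-N}$, because both numbers have precision at most $N$. This proves (A.1).

By (A.1), $e$ respects the comparison of leading exponents. For a fixed leading exponent, $e(\gamma)$ increases with $e(\beta)$. So $e$ is strictly increasing, with values in $[j,j+1)$.

The number $e(\gamma)$ results from $e(\beta)\in(t-2,t)$ by $N$ applications of $y\mapsto(t-1)\sim y$. This map is continuous and increasing, and it preserves $\mathcal F\cap(t-2,t)$. Since $e(0)=j$ is a fusible limit point, so is every $e(\gamma)$. Finally,
$$\operatorname{pr}(e(\gamma))\le2N+\operatorname{pr}(e(\beta))\le2^j\operatorname{no}(\gamma).\qquad∎$$

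**Proof of Lemma 4.2.** We first show the following.

**Claim.** *Let $r\ge1$ and $a:=p(r-1)$. If $k\ge1$ and $s(a)+1-r\le2^{-k}$, then $\delta(r)>\mu(a,k)$. This applies in particular to $k=\delta(a)$.*

Put $m:=2^{-\delta(a)}$ and $u:=s(a)+1-r\in(0,m]$. Choose $\nu\ge1$ with $2^{-\nu}m<u\le2^{1-\nu}m$. By Proposition 1.2(2), the number $x:=a+2m-2^{1-\nu}m$ is fusible. Put $y:=2r-x-1$. Then
$$a+1-y=2u-2^{1-\nu}m\in(0,u],$$
and so $\delta(y)\ge\mu(a,k)$.

As $u\le\frac12$, both $p(y)$ and $s(y)$ lie in $[a+\frac12,a+1]$, while $a<x<a+1$. Hence $x\sim p(y)$ and $x\sim s(y)$ are fusible. They satisfy $x\sim p(y)\le r<x\sim s(y)$, and their distance is $2^{-\delta(y)-1}$. Thus $\delta(r)>\delta(y)$, which proves the claim.

**Ad 1.** We use induction on $a$ in the well-ordering $\mathcal F$. Choose $r\in[a+1-2^{-k},a+1)$ with $\delta(r)=\mu(a,k)$. Put
$$a':=p(r-1),\qquad k':=\max\{k,\delta(a')\}.$$
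Since $b\le a-2^{-k}\le r-1<a$, we have $b\le a'<s(a')\le a$. Therefore $s(a')+1-r\le2^{-k'}$, and the claim gives $\mu(a,k)>\mu(a',k')$. As $\operatorname{pr}(a')<k'$, either $a'=b$ or the induction hypothesis applies. In both cases
$$\mu(a,k)>\mu(b,k').$$
If $a$ is a limit point, then $a-2^{-k}<s(a')<a$. So $k<\operatorname{pr}(s(a'))\le\delta(a')$, and $k'\ge k+1$.

**Ad 2.** Let $r\ge j+1$ and $a:=p(r-1)\ge j$. The claim and part 1 give
$$\delta(r)>\mu(a,\delta(a))\ge\mu(j,\delta(a))\ge\mu(j,\Delta(j)).$$
By Proposition 1.2(3), all $2^{\Delta(j-1)}$ multiples of $2^{-\Delta(j-1)}$ in $[j-1,j)$ are fusible. Their precision is at most $\Delta(j)$. Applying part 1 along these numbers gives $\mu(j,\Delta(j))\ge2^{\Delta(j-1)}$. ∎

**Proof of Lemma 4.3.** Put $\theta(\alpha):=e_j(\omega^3\cdot\alpha)$ for $\alpha<\omega_j$, and $\theta(\omega_j):=j$. This is well defined because $j\ge2$. We show by induction on $\alpha\le\omega_j$ that
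$$x\ge1,\quad y\ge2^{j+8},\quad y\ge4x\max\{1,\operatorname{no}(\alpha)\}\quad\Longrightarrow\quad\mu(\theta(\alpha),2^jy)\ge H_\alpha(x).$$
The lemma is the case $\alpha=\omega_j$, since $\operatorname{no}(\omega_j)=j+1$.

Under these hypotheses $\operatorname{pr}(\theta(\alpha))\le2^jy$. For $\alpha=0$, Lemma 4.2(1) gives
$$\mu(\theta(0),2^jy)\ge\mu(0,2^jy)>x.$$

Let $\alpha>0$ and $\alpha':=\alpha[x]$. Then $H_\alpha(x)=H_{\alpha'}(x')$ for some $x'\in\{x,x+1\}$, and
$$\operatorname{no}(\omega^3\cdot\alpha')\le4x\operatorname{no}(\alpha)\le y.$$
Consider the numbers
$$e_j(\omega^3\cdot\alpha'+\omega^2\cdot m_2+\omega\cdot m_1+m_0),\qquad0\le m_0,m_1,m_2\le y/6.$$
The arguments have norm at most $2y$, so these numbers have precision at most $2^jy$. They are limit points below the limit point $\theta(\alpha)$, and the least of them is $\theta(\alpha')$. Their number $M$ satisfies $M\ge(y/6)^3\ge2^jy^2$. Applying Lemma 4.2(1) along them in decreasing order, we obtain
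$$\mu(\theta(\alpha),2^jy)>\mu(\theta(\alpha'),2^jy+M)\ge\mu(\theta(\alpha'),2^jy^2).$$
Since $4x'\max\{1,\operatorname{no}(\alpha')\}\le(x+1)y\le y^2$, the induction hypothesis applies to $\alpha'$, $x'$ and $y^2$. It bounds the last expression from below by $H_{\alpha'}(x')=H_\alpha(x)$. ∎
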